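\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{cite}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Op}{{\cal O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Unitarity, naturalness, and keV lines from dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a lower bound on the radiative correction to the mass of a scalar that decays to two photons. The bound follows from unitarity and analyticity, needs no regulator, holds at strong coupling, and has optimal coefficients. It involves only the decay amplitude and the spin-zero partial wave of light-by-light scattering. We apply it to X-ray lines from dark matter, for which cutoff estimates have placed new physics at or below a few PeV. We find that the PeV scale can be reached only if the correction is canceled or if photons scatter strongly. If the operator $\phi F^2$ is generated by weakly coupled charged particles and nothing cancels, they must be much lighter. For the 3.5 keV benchmark and a single species of unit charge, the limit is 57 TeV for a scalar, 60 TeV for a fermion, and 115 TeV for a vector, compared with the earlier estimate of 4000 TeV. Mixing with other natural scalars does not relax these limits, and a simple model comes within a factor of two of them. They do not apply if Standard Model loops generate the line, as in the Higgs portal.
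\end{abstract}

\section{Introduction}
\label{sec:intro}

An X-ray line from decaying dark matter would give us two numbers, a mass and a lifetime. The 3.5 keV feature reported in 2014~\cite{Bulbul,Boyarsky} has not been confirmed~\cite{Dessert1,Dessert2,XRISM}, but searches continue~\cite{eROSITA,Yin}, and it is worth knowing what those two numbers would imply. Krall, Reece, and Roxlo~\cite{KRR} considered a scalar of mass $m$ with the coupling
\beq
{\cal L}_{\rm int} = \frac{\phi}{f} F_{\mu\nu}F^{\mu\nu}.
\label{eq:operator}
\eeq
They found that an observable line needs $f$ near the Planck scale. Cutting off the photon loop gave them $\delta m^2 \approx 3\Lambda^4/(8\pi^2 f^2)$, from which they inferred new physics below about $4\times10^6$ GeV. The coefficient in this estimate depends on the regulator, and the loops of the new particles themselves are left out.

Our goal is to replace the estimate with an inequality that includes those loops, whatever the new particles are. We will show that for every scale $\Lambda$,
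\beq
\frac{1}{f} \leq \sqrt{\Delta(\Lambda)}\left[\sqrt{2c(\Lambda)} + \frac{\sqrt{8}\,\pi}{\Lambda^2}\right].
\label{eq:main}
\eeq
Here $\Delta(\Lambda)$ is a scheme-independent measure of the correction to $m^2$ that accumulates below $\Lambda$, and $c(\Lambda)$ is a positive integral over the spin-zero cross section for two photons. The second term in brackets is a sharp form of the argument of Ref.~\cite{KRR}. The first limits how far any new physics can soften the loop. Since $c$ is of order $\alpha^2/M^4$ for charged particles of mass $M$, softening has to begin near $\sqrt{\alpha f m}$, well below $\sqrt{fm}$.

Later work on the naturalness of eq.~\ref{eq:operator} has mostly concerned ultralight dark matter, where cutoff estimates remain the usual tool~\cite{Snowmass,Banerjee}. Brzeminski, Chacko, Dev, and Hook~\cite{BCDH} pointed out that the one-loop photon term can be removed by a field redefinition, leaving a smaller two-loop estimate. They also computed the one-loop potential in a completion with heavy charged fermions, and canceled it using the discrete symmetry of Ref.~\cite{Hook}. A different natural option is to obtain the photon coupling from mixing with the Higgs~\cite{Piazza,Babu}. These works treat particular models. Ours is complementary, since it bounds the correction in all of them and identifies when a cancellation is unavoidable.

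The methods we use have a long history. Bounds on form factors from two-point functions go back to Refs.~\cite{Meiman,DFH,Okubo}, and related inequalities were applied to nucleon form factors and to $\pi^0\to\gamma\gamma$ in Refs.~\cite{Broadhurst,West}. Our unitarity step is an instance of the positivity condition of Karateev, Kuhn, and Penedones~\cite{KKP}. The quantity $c$ is the spin-zero part of a sum rule of Pascalutsa and Vanderhaeghen~\cite{PV,PPV}. A different link between positivity and hierarchies appears in Ref.~\cite{Davighi}. As far as we know, eq.~\ref{eq:main} and the mass limits that follow from it are new.

We first derive eq.~\ref{eq:main}, which is exact in all couplings except that of $\phi$. We then evaluate it for UV completions at leading order in Standard Model couplings, and extend it to several scalars and to annihilation. As with any naturalness argument, the step from a large correction to a limit on masses assumes that no tuning or symmetry cancels the correction.

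\section{Decaying Scalar Dark Matter}
\label{sec:scalar}

\subsection{Decays and the two-photon form factor}

We consider an elementary scalar coupled to a Hermitian, gauge-invariant scalar operator,
\beq
{\cal L}_{\rm int} = \phi\,\Op .
\eeq
The operator may contain $F_{\mu\nu}F^{\mu\nu}/f$ itself, terms built from heavy fields, or both. We work to lowest order in this very weak coupling and neglect gravity. All matrix elements of $\Op$ are therefore evaluated in the theory without $\phi$. We assume that this theory is unitary and Lorentz invariant, but it need not be weakly coupled.

Define the form factor $G(s)$ as the parity-even part of $\langle\gamma\gamma,{\rm out}|\Op|0\rangle$ at invariant mass $\sqrt{s}$, divided by the tree-level matrix element of $F_{\mu\nu}F^{\mu\nu}$. For $m$ far below all charged thresholds,
\beq
\frac{1}{f} = |G(0)|, \qquad \Gamma(\phi\to\gamma\gamma) = \frac{m^3}{4\pi f^2}.
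\label{eq:width}
\eeq
For comparison with Ref.~\cite{KRR} we keep its benchmark, $m = 7.1$ keV with a lifetime $\tau = 1.2\times10^{28}$ s, so that $f\approx7\times10^{17}$ GeV. Any other line is covered by the scaling
\beq
\sqrt{fm} \approx 2.2~{\rm PeV}\left(\frac{m}{7.1~{\rm keV}}\right)^{5/4}\left(\frac{\tau}{1.2\times10^{28}~{\rm s}}\right)^{1/4}.
\label{eq:scale}
\eeq

We make the standard analyticity assumptions. The function $G$ is analytic in the plane cut along $s\geq0$, obeys $G(s^*) = G(s)^*$, and is continuous at $s=0$. Its values above and below the cut give the matrix elements with outgoing and incoming photon states. We also assume that $|G(s)| = O(|s|^{1-\epsilon})$ at infinity for some $\epsilon>0$. We do not assume that $G$ vanishes there, so a fundamental contact interaction is allowed.

Let $\rho(s)\geq0$ be the K\"all\'en--Lehmann spectral density of $\Op$, normalized so that a particle of mass $\sqrt{s}$ coupled to $\Op$ has width $\pi\rho(s)/\sqrt{s}$. We separate the parity-even two-photon state from all other states $X$. Comparison with eq.~\ref{eq:width} gives
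\beq
\rho = \rho_\gamma+\rho_X, \qquad \rho_\gamma(s) = \frac{s^2|G(s)|^2}{4\pi^2}, \qquad \rho_X\geq0.
\label{eq:rho}
\eeq
We assume $\rho = O(s^{3-\epsilon})$. Both growth conditions are weaker than what one finds for an operator of dimension four or less.

\subsection{Loops and naturalness without a regulator}

Let $\Sigma(p^2)$ be the inverse propagator of $\phi$ at Euclidean momentum $p$, with $\Sigma(0) = m^2$. Its first two derivatives depend on counterterms, but the third does not:
\beq
\Sigma'''(p^2) = 6\int_0^\infty \frac{\rho(s)\,ds}{(s+p^2)^4}.
\eeq
We define the mass parameter at the scale $\Lambda$ by extrapolating from $p^2=\Lambda^2$ to zero with a quadratic polynomial,
\beq
m^2(\Lambda) \equiv \Sigma(\Lambda^2)-\Lambda^2\Sigma'(\Lambda^2)+\tfrac12\Lambda^4\Sigma''(\Lambda^2).
\eeq
Taylor's theorem gives $m^2(\Lambda)-m^2 = \frac12\int_0^{\Lambda^2}dq\,q^2\,\Sigma'''(q)$. Carrying out the $q$ integral, we obtain
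\beq
m^2 = m^2(\Lambda)-\Delta(\Lambda),\qquad
\Delta(\Lambda) = \int_0^\infty\frac{ds}{s}\,\rho(s)R(s),\qquad
R(s) = \frac{\Lambda^6}{(s+\Lambda^2)^3}.
\label{eq:Delta}
\eeq
The correction $\Delta$ is finite, positive, and increasing in $\Lambda$. It is independent of counterterms and of interactions quadratic in $\phi$, which shift $m^2$ and $m^2(\Lambda)$ equally. We write $\Delta = \Delta_\gamma+\Delta_X$ following eq.~\ref{eq:rho}, and define
\beq
t \equiv \Delta(\Lambda)/m^2.
\eeq
If $t\gg1$, the two terms in $m^2 = m^2(\Lambda)-\Delta$ cancel to one part in $t$. This requires either a tuning or a symmetry.

For a pointlike coupling, $G=1/f$. The integral $\int_0^\infty ds\,sR = \Lambda^4/2$ then gives
\beq
\Delta_\gamma = \frac{\Lambda^4}{8\pi^2f^2},
\label{eq:pointlike}
\eeq
which is the quartic divergence of Ref.~\cite{KRR}, up to the convention for $\Lambda$. One might hope to remove it with a form factor that falls off near a PeV. However, a falling form factor has a discontinuity, and the states responsible for that discontinuity also contribute to $\rho$. We now bound their contribution.

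\subsection{A bound from unitarity and analyticity}

Fix a total four-momentum with invariant mass $\sqrt{s}$, and work in the space of states with $J=0$. Let $|{\rm in}\rangle$ and $|{\rm out}\rangle$ be the incoming and outgoing unit vectors describing two photons in the parity-even state $(|{++}\rangle+|{--}\rangle)/\sqrt2$. Their overlap is the partial-wave $S$-matrix element,
\beq
S(s) = \langle{\rm out}|{\rm in}\rangle,\qquad |S|\leq1.
\eeq
Let $|\psi\rangle$ be the component of $\Op|0\rangle$ in this space, with $\langle\psi|\psi\rangle=\rho$. Writing $G$ for $G(s+i0)$, we have
\beq
\langle{\rm out}|\psi\rangle = \frac{s}{2\pi}G,\qquad \langle{\rm in}|\psi\rangle = \frac{s}{2\pi}G^*.
\eeq
Decompose both $|{\rm in}\rangle$ and $|\psi\rangle$ along $|{\rm out}\rangle$:
\beq
|{\rm in}\rangle = S|{\rm out}\rangle+|\xi\rangle,\qquad |\psi\rangle = \frac{s}{2\pi}G|{\rm out}\rangle+|\psi_X\rangle.
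\eeq
The remainders are orthogonal to $|{\rm out}\rangle$, and have squared norms $1-|S|^2$ and $\rho_X$. Taking the inner product of these two equations gives $\frac{s}{2\pi}(G^*-S^*G) = \langle\xi|\psi_X\rangle$. By the Cauchy--Schwarz inequality,
\beq
|G-SG^*| \leq \frac{2\pi}{s}\sqrt{(1-|S|^2)\rho_X}.
\eeq
Now $2i\im G = (G-SG^*)+(S-1)G^*$, and $|G| = 2\pi\sqrt{\rho_\gamma}/s$. Therefore
\beq
|\im G| \leq \frac{\pi}{s}\left[\sqrt{(1-|S|^2)\rho_X}+|1-S|\sqrt{\rho_\gamma}\right].
\label{eq:ImG}
\eeq

An ordinary dispersion relation for $G$ would contain an unknown subtraction constant. We avoid it by multiplying $G$ by a decaying analytic function adapted to the weight $R$. With $z=s/\Lambda^2$, take
\beq
w(s) = \frac{2}{\Lambda^4}\int_0^\infty ds'\,\frac{s'^2R(s')}{s'-s} = \frac{1+3z}{(1+z)^2}-\frac{2z^2\ln(-z)}{(1+z)^3}.
\eeq
The integral form shows that $w$ is analytic in the same cut plane as $G$, that $w(0)=1$, and that on the cut
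\beq
\im w = \frac{2\pi s^2R(s)}{\Lambda^4}.
\label{eq:Imw}
\eeq
At infinity $w$ falls as $\ln|s|/|s|$, so $wG$ vanishes there. Cauchy's theorem gives
\beq
G(0) = \frac1\pi\int_0^\infty\frac{ds}{s}\left[\re w\,\im G+\im w\,\re G\right].
\label{eq:dispersion}
\eeq
The limit $s\to0^-$ implicit here is justified by dominated convergence, because the estimates below bound the integral of the absolute value.

In the first term of eq.~\ref{eq:dispersion} we use eq.~\ref{eq:ImG}. In the second we use eq.~\ref{eq:Imw} and $|\re G|\leq2\pi\sqrt{\rho_\gamma}/s$. The result is
\beq
\frac1f \leq \int_0^\infty\frac{ds}{s^2}\,|\re w|\left[\sqrt{(1-|S|^2)\rho_X}+|1-S|\sqrt{\rho_\gamma}\right]+\frac{4\pi}{\Lambda^4}\int_0^\infty ds\,R\sqrt{\rho_\gamma}.
\eeq
We apply Cauchy--Schwarz to each of the three integrals, taking one factor to be $\sqrt{\rho_XR/s}$ or $\sqrt{\rho_\gamma R/s}$. In the last integral the other factor is $\sqrt{sR}$, whose square integrates to $\Lambda^4/2$. This gives
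\beq
\frac1f \leq \sqrt{2c_{\rm in}\Delta_X}+\sqrt{2c_{\rm el}\Delta_\gamma}+\frac{\sqrt{8\pi^2\Delta_\gamma}}{\Lambda^2},
\label{eq:refined}
\eeq
where the inelastic and elastic integrals are
\beq
c_{\rm in} = \int_0^\infty ds\,K\,\frac{1-|S|^2}{2s^3},\qquad c_{\rm el} = \int_0^\infty ds\,K\,\frac{|1-S|^2}{2s^3},
\eeq
with kernel
\beq
K(z) = \frac{(\re w)^2}{R} = \frac{\left[(1+z)(1+3z)-2z^2\ln z\right]^2}{(1+z)^3}.
\eeq
Their sum is
\beq
c(\Lambda) \equiv c_{\rm in}+c_{\rm el} = \int_0^\infty\frac{ds}{s^3}\,K(s/\Lambda^2)\,\left[1-\re S(s)\right].
\label{eq:c}
\eeq
One more use of Cauchy--Schwarz bounds the first two terms of eq.~\ref{eq:refined} by $\sqrt{2c\Delta}$. Since $\Delta_\gamma\leq\Delta$, this proves eq.~\ref{eq:main}.

The kernel satisfies $K(0)=1$ and\footnote{Let $N$ be the expression in square brackets in $K$. For $z\leq1$ we have $0\leq-2z^2\ln z\leq z$, so $N^2\leq(1+5z+3z^2)^2\leq(1+10z)(1+z)^3$. For $z\geq1$, $N$ is a difference of nonnegative terms, so $K$ is at most the larger of $(1+3z)^2/(1+z)\leq1+9z$ and $4z\ln^2z\leq9z^{3/2}$.}
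\beq
K(z)\leq1+10z+9z^{3/2}.
\label{eq:Kbound}
\eeq
Because $1-\re S\leq2$, the integral $c$ converges at high energy in any unitary theory.

\subsection{Interpretation and optimality}

By the optical theorem, the $J=0$ part of the total cross section for photons with parallel linear polarizations is
\beq
\sigma_\parallel^{J=0} = \frac{8\pi}{s}(1-\re S).
\label{eq:optical}
\eeq
At leading order in $\alpha$, the coefficient of $(F_{\mu\nu}F^{\mu\nu})^2$ in the low-energy Lagrangian obeys the sum rule $c_1 = \frac{1}{8\pi}\int ds\,\sigma_\parallel/s^2$~\cite{PV,PPV}. Thus $c(\infty)$ is the spin-zero part of $c_1$, and cannot exceed it.

It is useful to rewrite eq.~\ref{eq:main} in terms of the scale
\beq
\Lambda_0 = (8\pi^2t)^{1/4}\sqrt{fm}\approx6.6\,t^{1/4}~{\rm PeV}.
\eeq
Either $\Lambda\leq\Lambda_0$, or
\beq
c(\Lambda)\geq\frac{1}{2tf^2m^2}\left(1-\frac{\Lambda_0^2}{\Lambda^2}\right)^2.
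\label{eq:cmin}
\eeq
Exchange of $\phi$ itself contributes $1/(2f^2m^2)$ to $c_1$. So if the theory has $t\leq1$ far above a PeV, other states must contribute at least as much to light-by-light scattering as the dark matter does.

Neither coefficient in eq.~\ref{eq:main} can be reduced. For free photons and $\Op = F_{\mu\nu}F^{\mu\nu}/f$, we have $c=0$, and eq.~\ref{eq:pointlike} gives equality for every $\Lambda$.

For the other coefficient, take $\Op=\mu^2\sigma$, where $\sigma$ is a scalar of mass $M$ with a coupling $\sigma F_{\mu\nu}F^{\mu\nu}/f_\sigma$. It is a narrow resonance with two-photon width $\Gamma_\sigma = M^3/(4\pi f_\sigma^2)$, so $1-\re S\to2\pi M\Gamma_\sigma\,\delta(s-M^2)$ and $\rho\to\mu^4\delta(s-M^2)$. In the regime $f_\sigma M\ll\Lambda^2\ll f_\sigma^2$,
\beq
\frac1f = \frac{\mu^2}{f_\sigma M^2},\qquad \Delta = \frac{\mu^4}{M^2},\qquad c = \frac{1}{2f_\sigma^2M^2}.
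\eeq
The second term of eq.~\ref{eq:main} is negligible in this regime, and $2c\Delta=1/f^2$.

\section{Ultraviolet Completions}
\label{sec:UV}

\subsection{Separating the Standard Model}

In the full theory, $c$ is dominated by electron pairs and eq.~\ref{eq:cmin} is easily satisfied. This reflects a real possibility. The coupling $\phi H^\dagger H$ generates a line through Standard Model loops and corrects $m^2$ only logarithmically, with no new charged particles~\cite{Piazza,Babu}. No argument based on the line alone can therefore bound the scale of new physics.

We adopt the hypothesis of Ref.~\cite{KRR} that the operator in eq.~\ref{eq:operator} is responsible for the line. More precisely, from now on $1/f$ is the coefficient of this operator after a new sector with masses $M\gg v$ is integrated out, where $v$ is the weak scale. At leading order in Standard Model couplings, this coefficient is a correlator of $\Op$ with two electromagnetic currents of the new sector, plus any contact term. It takes the same value in the theory containing only the new sector and the photon, and we apply eq.~\ref{eq:main} to that theory. Other final states, such as $W$ and $Z$ pairs, only add to $\rho$. We neglect higher orders in Standard Model couplings and in $v^2/M^2$, but make no expansion in the couplings of the new sector.

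Heavy charged particles also induce $\phi H^\dagger H$ at higher loop order, and this can matter for the line at the masses we consider. It is a separate operator and does not affect the bound on $1/f$. If eq.~\ref{eq:operator} supplies only a fraction $\eta$ of the decay amplitude, the mass limits below grow by $\eta^{-1/2}$.

\subsection{A general new sector}

Suppose first that the new physics makes $\Delta(\infty)$ finite, so that we can set $K=1$. Unitarity limits the part of $c$ coming from $s>s_1$ to $1/s_1^2$. At least half of the amount required by eq.~\ref{eq:cmin} must then come from
\beq
\sqrt{s}\leq(4t)^{1/4}\sqrt{fm}\approx3.2\,t^{1/4}~{\rm PeV}.
\eeq
We have recovered the scale of Ref.~\cite{KRR}, but only by allowing $1-\re S$ to be of order one. In other words, softening the loop at a PeV requires photons to scatter strongly there.

If the photon is weakly coupled to the new sector, $1-\re S$ is of order $\alpha^2$, even if that sector is strongly coupled or confining. Write $c=\hat c\,\alpha^2/M^4$, where $M$ is the mass of the lightest new particle produced in photon collisions. The number $\hat c$ is fixed by the four-current correlator of the new sector and does not depend on how $\phi$ couples. For $\Lambda\gg\Lambda_0$,
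\beq
M\leq(2\hat c\,t)^{1/4}\sqrt{\alpha fm}\approx190~{\rm TeV}\,(2\hat c\,t)^{1/4},
\label{eq:Mgeneral}
\eeq
using $\alpha=1/137$ for the real photons in the decay. For a strongly coupled sector $\hat c$ is an input that we do not compute. At weak coupling it is small and can be found in closed form.

\subsection{Weakly coupled charged particles}

Consider a particle of mass $M$ and charge $Q$, and define
\beq
x=\frac{4M^2}{s},\qquad\beta=\sqrt{1-x},\qquad L=\ln\frac{1+\beta}{1-\beta}.
\eeq
For two photons of equal helicity, the standard tree-level pair production amplitudes are, up to phases,
\beq
{\cal M}=\frac{2e^2Q^2\,n}{1-\beta^2\cos^2\theta}.
\eeq
For a complex scalar, $n=x$. For a Dirac fermion, the two allowed helicity states have $n=\sqrt{x}\,(1\pm\beta)$. For a massive gauge boson like the $W$, the two transverse states have $n=(1\pm\beta)^2$ and the longitudinal state has $n=x$~\cite{Belanger}.

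We need the final states of even parity. For the fermion this is the $P$-wave combination, with $n=\sqrt{2x}\,\beta$. For the vector they are the symmetric transverse combination, with $n=\sqrt2\,(1+\beta^2)$, and the longitudinal state. Let $P(x)$ be the sum of $n^2$ over these states, as listed in Table~\ref{tab:k}.

The projection onto $J=0$ replaces $1/(1-\beta^2\cos^2\theta)$ by its angular average $L/2\beta$. Multiplying the squared amplitude by $\beta/(16\pi s)$ gives the cross section, and eq.~\ref{eq:optical} then yields
\beq
1-\re S=\frac{\alpha^2Q^4}{8\beta}\,P(x)\,L^2.
\label{eq:pair}
\eeq
Substituting $\beta=\tanh y$, so that $x=\operatorname{sech}^2y$ and $L=2y$, we find
\beq
c(\infty)=\frac{k\,\alpha^2Q^4}{M^4},\qquad k=\frac1{16}\int_0^\infty dy\,y^2x^2P(x).
\eeq

The integrals $B_j=\int_0^\infty dy\,y^2x^j$ follow from $B_1=\pi^2/12$ and the identity
\beq
\frac{d^2x^j}{dy^2}=4j^2x^j-2j(2j+1)x^{j+1}.
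\eeq
Multiplying by $y^2$, integrating by parts, and using $\int_0^\infty dy\,x^j=1,\frac23,\frac8{15}$ for $j=1,2,3$, we obtain
\beq
B_2=\frac{\pi^2}{18}-\frac13,\qquad B_3=\frac{2\pi^2}{45}-\frac13,\qquad B_4=\frac{4\pi^2}{105}-\frac{14}{45}.
\eeq
The resulting values of $k$ appear in Table~\ref{tab:k}. For the scalar and fermion they lie below the full Euler--Heisenberg coefficients $7/1440$ and $1/90$~\cite{PPV}, as they must.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lccc}
\hline
Particle & $P(x)$ & $k$ & Limit on $M$\\
\hline
Complex scalar & $x^2$ & $k_0=(6\pi^2-49)/2520\approx0.00405$ & 57 TeV\\
Dirac fermion & $2x(1-x)$ & $k_{1/2}=(2\pi^2-7)/2520\approx0.00506$ & 60 TeV\\
Charged vector & $8-8x+3x^2$ & $k_1=(32\pi^2-147)/2520\approx0.0670$ & 115 TeV\\
\hline
\end{tabular}
\caption{Spin-zero light-by-light coefficients, and the resulting mass limits for one species of unit charge at the 3.5 keV benchmark, with $t=1$ and $\Lambda\gg\Lambda_0$.}
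\label{tab:k}
\end{table}

At finite $\Lambda$, eq.~\ref{eq:Kbound} shows that $c$ exceeds this value by at most terms of order $\alpha^2Q^4/(M^2\Lambda^2)$ and $\alpha^2Q^4/(M\Lambda^3)$. These are small relative corrections for $M\ll\Lambda$. They also show that particles near or above $\Lambda$ contribute negligibly compared with the second term of eq.~\ref{eq:main}.

Summing over species, we conclude that for $\Lambda\gg\Lambda_0$,
\beq
\sum_i\frac{k_iQ_i^4}{M_i^4}\geq\frac{1}{2t\,\alpha^2f^2m^2}.
\label{eq:sum}
\eeq
The lightest charged particle therefore obeys
\beq
M\lesssim60~{\rm TeV}\left(t\sum_i\frac{k_i}{k_{1/2}}Q_i^4\right)^{1/4}\left(\frac{m}{7.1~{\rm keV}}\right)^{5/4}\left(\frac{\tau}{1.2\times10^{28}~{\rm s}}\right)^{1/4}.
\label{eq:Mbound}
\eeq
The condition on $\Lambda$ is mild: at $\Lambda=3\Lambda_0$, the last factor in eq.~\ref{eq:cmin} raises the limit by only 6\%. Conversely, a completion with one fermion of unit charge at 4 PeV, the limit of Ref.~\cite{KRR}, has $t\gtrsim2\times10^7$.

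Large charges or multiplicities relax eq.~\ref{eq:Mbound}, but they also speed up the running of the gauge couplings. Take any set of scalars and fermions well below $f$, with one-loop coefficients $b_i=Q_i^2/3$ and $4Q_i^2/3$ respectively. If the electroweak couplings have no Landau pole below $f$, then $\alpha^{-1}=\alpha_Y^{-1}+\alpha_2^{-1}$ stays positive, which requires
\beq
\sum_ib_i\ln\frac{f}{M_i}<2\pi\,\alpha^{-1}(m_Z)-\frac{11}{3}\ln\frac{f}{m_Z}\approx670.
\eeq
Since $M_i^2\ln(f/M_i)$ increases with $M_i$ in this range, $\sum_ib_i/M_i^2\leq670/[M^2\ln(f/M)]$. Both spins satisfy $k_iQ_i^4\leq9k_0b_i^2$, so eq.~\ref{eq:sum} implies
\beq
M^2\ln\frac{f}{M}\leq670\sqrt{18k_0t}\;\alpha fm.
\eeq
For $t=1$ this gives $M\lesssim500$ TeV at the benchmark, for any charges and any number of species. If all $|Q_i|\leq1$, we can use $k_iQ_i^4\leq3k_0b_i$ instead, and the same reasoning gives $M\lesssim170$ TeV.

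\subsection{Two examples}

Let $\Op=g\,\Phi^\dagger\Phi$ for a charged scalar $\Phi$, so that $\rho_X=g^2\beta/(16\pi^2)$. Only one channel contributes at leading order, and eq.~\ref{eq:ImG} is an equality. With $1-|S|^2\approx2(1-\re S)$ and eq.~\ref{eq:pair}, it gives $|\im G|=\alpha Q^2gM^2L/(2s^2)$. Hence
\beq
\frac1f=\frac1\pi\int_{4M^2}^\infty\frac{ds}{s}\,|\im G|=\frac{\alpha Q^2g}{16\pi M^2}\int_0^1d\beta\,\beta(1-\beta^2)L=\frac{\alpha Q^2g}{48\pi M^2}.
\eeq
This agrees with the low-energy theorem~\cite{SVVZ}, which checks our normalizations.

For $\Lambda\gg M$, the mass correction in this model is
\beq
\Delta=\frac{g^2\ell}{16\pi^2},\qquad\ell=\ln\frac{\Lambda^2}{M^2}-\frac72,
\eeq
so $2c\Delta f^2=288k_0\ell\approx1.17\,\ell$. Setting $t=Q=1$ gives $M\approx31$ TeV for $\Lambda=20$ PeV, and $M\approx20$ TeV for $\Lambda$ at the reduced Planck mass. The general limit of 57 TeV is thus within a factor of two or three of an explicit model. (The mass of $\Phi$ has a hierarchy problem of its own, like that of the Higgs.)

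A fermion with $\Op=\lambda\bar\Psi\Psi$ does less well. Here $1/f=\alpha Q^2\lambda/(6\pi M)$ and $\rho_X=\lambda^2s\beta^3/(8\pi^2)$, so $\Delta\approx\lambda^2\Lambda^2/(16\pi^2)$. The condition $t\leq1$ becomes $M\Lambda\leq\frac23\alpha Q^2fm$, or $M\lesssim1.2$ TeV for $Q=1$ and $\Lambda=20$ PeV. Giving this Yukawa coupling a form factor can raise $M$, but not beyond eq.~\ref{eq:Mbound} as long as pair production dominates $c$.

\subsection{Supersymmetry and other cancellations}

A symmetry can make $t\gg1$ acceptable by relating $m^2(\Lambda)$ to $\Delta$. Supersymmetry does this for the moduli of Ref.~\cite{KRR}, and a discrete symmetry does it in Ref.~\cite{BCDH}. Our inequality holds in these theories, but it does not limit their charged masses to 60 TeV. Instead it tells us that if eq.~\ref{eq:cmin} fails, the symmetry must already be canceling the correction at scales of order $\Lambda_0$.

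The photon loop is a special case. In a theory of free photons, a constant $\phi$ can be absorbed by rescaling the gauge field, so the first unavoidable correction from a contact operator arises at two loops~\cite{BCDH}. On this view one should tolerate $\Delta_\gamma$ as large as about $(4\pi/\alpha)m^2$, which raises $\Lambda_0$ by a factor of about six.

The limits in Table~\ref{tab:k} do not depend on which view is taken. For pair production, $c_{\rm el}$ is of order $\alpha^4$ while $c_{\rm in}$ is of order $\alpha^2$. Even with the larger $\Delta_\gamma$, the second term of eq.~\ref{eq:refined} is of higher order in $e$ than the first, and the third is negligible above the raised $\Lambda_0$. The first term contains only $\Delta_X$, which comes from the charged particles and is unaffected by the rescaling.

\section{Other Dark Matter Scenarios}

\subsection{Mixing with other scalars}

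The resonance example of Section~\ref{sec:scalar} suggests a way around eq.~\ref{eq:Mbound}. The dark matter could inherit its coupling from a heavier neutral scalar, which would supply the required $c$ without any light charged particles. This fails if the other scalar is also natural.

Take any number of weakly coupled mass eigenstates $\phi_i$, with masses $m_i$, sources $\Op_i$, and form factors $G_i$. Equation~\ref{eq:Delta} now defines a positive matrix $\Delta_{ij}$. Let $t$ be the largest eigenvalue of $\Delta_{ij}/(m_im_j)$. We apply eq.~\ref{eq:main} to the combination
\beq
\Op=\sum_i\frac{G_i(0)}{m_i^2}\,\Op_i.
\eeq
Its form factor at zero is $Y=\sum_iG_i(0)^2/m_i^2$, and its correction obeys $\Delta\leq tY$. Therefore
\beq
\sum_i\frac{1}{f_i^2m_i^2}\leq t\left[\sqrt{2c}+\frac{\sqrt8\,\pi}{\Lambda^2}\right]^2,
\eeq
where $1/f_i=|G_i(0)|$ and $c$ is computed without any of the $\phi_i$. Every term on the left is positive. Additional scalars, including long chains of mixings, can only strengthen the limits of Section~\ref{sec:UV}.

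\subsection{Decaying pseudoscalar}

The derivation of eq.~\ref{eq:main} carries over to $F_{\mu\nu}\tilde F^{\mu\nu}$ if we use the parity-odd two-photon state. For an axion, however, the shift symmetry enforces the cancellation in eq.~\ref{eq:Delta} at all scales, and no mass limit follows.

\subsection{Annihilating scalar}

For complex scalar dark matter with ${\cal L}_{\rm int}=\chi^\dagger\chi\,\Op$, the same inequality holds with $G(0)=1/\Lambda_s^2$. Fitting the benchmark line by annihilation requires $m_\chi=3.5$ keV and $\Lambda_s\approx14$ GeV~\cite{KRR}.

Now $\Delta$ is dimensionless and corrects the self-interaction $-\frac{\lambda_\chi}{4}(\chi^\dagger\chi)^2$ by $|\delta\lambda_\chi|=2\Delta$. The cross section for $\chi\chi^\dagger$ scattering is $\lambda_\chi^2/(64\pi m_\chi^2)$. The limit of $0.1$ barn/GeV on $\sigma/m_\chi$ used in Ref.~\cite{KRR} then requires $\Delta\lesssim7\times10^{-7}$ in the absence of a cancellation. Equation~\ref{eq:main} becomes
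\beq
\sqrt{2c}+\frac{\sqrt8\,\pi}{\Lambda^2}\gtrsim6~{\rm GeV}^{-2}.
\eeq
For $\Lambda$ well above a GeV, pair production of a particle of unit charge can satisfy this only if its mass is of order 10 MeV or less. The electron is the only such particle. Heavy charged particles cannot generate the annihilation signal unless the self-interaction they induce is canceled.

\section{Discussion}

We have shown that the mass correction of a scalar coupled to photons is bounded below by its decay amplitude and by light-by-light scattering. The bound does not depend on a regulator or on the form of the UV completion, and both of its coefficients are optimal.

If the operator $\phi F^2$ is responsible for an X-ray line and the scalar mass is natural, there are three possibilities. A symmetry may cancel the correction by the PeV scale, as supersymmetry does. Photons may scatter strongly by that scale. Otherwise, new states must appear in photon collisions at a scale of order $\sqrt{\alpha fm}$, which for one weakly coupled scalar or fermion of unit charge means a mass below about 60 TeV at the 3.5 keV benchmark. This is more than sixty times lower than the estimate of Ref.~\cite{KRR}. We have not lowered the scale in the case of a symmetry, and the Higgs portal remains a natural alternative to which the mass limits do not apply.

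Nothing in the derivation is special to the keV range. For ultralight dark matter, eq.~\ref{eq:sum} says that a fermion of unit charge and mass $M$ can naturally generate a coupling no larger than $1/f\approx0.1\,\alpha m/M^2$. This is about $10^4$ times smaller than the value allowed by the photon loop with $\Lambda=M$. Naturalness targets for clock and fifth-force experiments that use such a cutoff therefore assume a cancellation or strong photon scattering at that scale, beyond the mere presence of new particles.

\end{document}
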